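\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ccod}{\mathcal{C}_{\mathrm{cod}}}
\newcommand{\mincut}{\textup{min-cut}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}

\title{Network Computing: The Worst-Case Gap to the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In network computing, the receiver of a directed acyclic network must evaluate, without error, a target function of the messages of $s$ sources. We ask by how large a factor the min-cut bound can exceed the computing capacity. Appuswamy, Franceschetti, Karamchandani, and Zeger showed that this gap can be $(\log s)^{1-\epsilon}$ for the arithmetic sum. We prove a new cut-set bound, which uses both the size of a cut and the part of the cut that each source can reach. With it we show that the worst-case gap for the binary arithmetic sum is $\Theta(\log s)$, and we find the leading constant within a factor of two. The same order holds for the histogram, for majority, and for every symmetric function over a fixed alphabet that has a footprint of size $s^{\Omega(1)}$. For the class of additive target functions over arbitrary alphabets, which includes all vector-linear functions, the worst-case gap is $\Theta(\sqrt{s})$: it never exceeds $6\sqrt{s}$, and it is at least $\lfloor\sqrt{s}\rfloor/8$ for a vector of power sums. The converses hold for arbitrary nonlinear block codes. Up to a factor of two, the gaps persist for the improved bound of Guang, Yeung, Yang, and Li.
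\end{abstract}

\section{Introduction}

A set of sources is connected to one receiver by a network of noiseless links, and the receiver wants a function $f$ of the source messages. The computing capacity is the largest number of evaluations of $f$ that can be delivered per use of the network. It is known exactly in few cases, so one would like to know how well cuts approximate it.

Appuswamy, Franceschetti, Karamchandani, and Zeger~\cite{AFKZ} defined a min-cut for this problem. They showed that it equals the capacity for the identity function, for linear functions, and for multi-edge trees. They also showed that for the arithmetic sum of $s$ bits it can exceed the capacity by a factor $(\log s)^{1-\epsilon}$, while their coding schemes limit this factor to $O(\log s)$.

Huang, Tan, Yang, and Guang~\cite{HTYG} found that the min-cut of~\cite{AFKZ} is not an upper bound for every target function. They gave a corrected bound, which agrees with the original one for sums. Guang, Yeung, Yang, and Li~\cite{GYYL} strengthened it by partitioning the cut, and to our knowledge theirs is the best general bound in this model. Guang and Zhang~\cite{GZ} showed that it is not tight for the arithmetic sum of two bits. Variable-length codes are treated in~\cite{TR,GYZ}, and linear codes for networks with one layer of relays in~\cite{XG}. These works do not determine how the gap grows with $s$.

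We determine the order of growth for the arithmetic sum and for several classes of target functions. Our converse uses an inequality of Kaimanovich and Vershik~\cite{KV} on entropies of sums (see also Madiman~\cite{Mad}). Sums of sets already appear in the converse of~\cite{AFKZ}, and Sun~\cite{Sun} has recently applied entropic sumset inequalities to distributed linear computation. The argument of~\cite{AFKZ} adds up the messages of many sources that share one bottleneck. Ours adds up many independent copies of a single source's message, and so it applies even when different sources have few edges in common.

\subsection{Network model and definitions}

We use the model of~\cite{AFKZ}. A \emph{network} $\N$ is a finite directed acyclic multigraph with sources $\sigma_1,\dots,\sigma_s$ and a receiver $\rho$, which is not a source and is reachable from every node. Let $[s]=\{1,\dots,s\}$. The alphabet $\A$ has $q\ge2$ elements. \emph{Logarithms and entropies are to base $q$ unless another base is shown.} We write $\Ent$ for entropy and $\Inf$ for mutual information. A \emph{target function} is a function $f$ on $\A^s$ that depends on each argument.

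In a $(k,n)$ code, each source holds a message vector in $\A^k$. Each edge carries a vector in $\A^n$, which is a function of the vectors entering its tail and of the tail's message vector, if it has one. The code is a \emph{solution} if, for all message vectors, $\rho$ can determine the $k$ componentwise values of $f$. The \emph{computing capacity} $\Ccod(\N,f)$ is the supremum of $k/n$ over all solutions.

For $I\subseteq[s]$ and $a,b\in\A^I$, write $a\equiv b$ if $f(a,y)=f(b,y)$ for all $y\in\A^{[s]\setminus I}$. The number of equivalence classes is the \emph{footprint size} $R_I$, and we put $r(I)=\log R_I$. Thus $\log2\le r(I)\le|I|$ for nonempty $I$. For an edge set $C$, let $I_C$ be the set of $i$ such that every path from $\sigma_i$ to $\rho$ meets $C$. We call $C$ a \emph{cut} if $I_C\ne\emptyset$.

\begin{definition}
The \emph{min-cut} of $\N$ for $f$, and the \emph{worst-case gap} of $f$, are
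\[
\mincut(\N,f)=\min_{\text{cuts }C}\frac{|C|}{r(I_C)},
\qquad
\Gamma(f)=\sup_{\N}\frac{\mincut(\N,f)}{\Ccod(\N,f)} .
\]
\end{definition}

\begin{remark}\label{rem:later}
Lower bounds on $\Gamma(f)$ also apply to the later cut-set bounds. The bound of~\cite{HTYG} is never smaller than $\mincut(\N,f)$. The bound of~\cite{GYYL} is a minimum of ratios $|C|/\log n_C$, taken over cuts $C$ and certain partitions of $C$ into cuts $C^1,\dots,C^t$. Here $n_C$ counts tuples consisting of one class of inputs on $I_C$ and one class on each $I_{C^j}$, and each of these classes is a union of classes of $\equiv$. Hence
\[
\log n_C\le r(I_C)+\sum_j r(I_{C^j})\le \frac{2|C|}{\mincut(\N,f)},
\]
so that bound is at least $\frac12\mincut(\N,f)$.
\end{remark}

\subsection{Classes of target functions}

A target function is \emph{symmetric} if permuting its arguments does not change its value. For $\A=\{0,\dots,q-1\}$, examples are the \emph{arithmetic sum} $x_1+\dots+x_s\in\mathbb Z$, the \emph{mod $p$ sum}, and the \emph{histogram}, which lists how often each symbol occurs.

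\begin{definition}
A target function $f$ is \emph{additive} if there are a prime $p$, an integer $t$, and maps $\phi_i:\A\to\F_p^t$ such that
\[
f(x)=f(y)\iff\sum_{i=1}^s\phi_i(x_i)=\sum_{i=1}^s\phi_i(y_i).
\]
\end{definition}

The identity and all linear and vector-linear functions over finite fields are additive. So are the arithmetic sum and the histogram, by taking $p$ large. If $f$ is additive, then $a\equiv b$ exactly when the partial sums over $I$ agree. Thus $R_I=|\sum_{i\in I}\phi_i(\A)|$, and $r$ is monotone under inclusion. For such $f$ the corrected bound of~\cite{HTYG} equals $\mincut(\N,f)$, so the min-cut is a valid upper bound and $\Gamma(f)\ge1$.

\subsection{Contributions}

Section~\ref{sec:upper} proves the new upper bound on the computing capacity (Theorem~\ref{thm:upper}). Section~\ref{sec:lower} shows that $\Gamma(f)\le6\sqrt s$ for every additive $f$ (Theorem~\ref{thm:additive}). Section~\ref{sec:tight} applies the new bound to one family of networks, and Section~\ref{sec:examples} gives two further examples. The resulting bounds on $\Gamma$ are listed below. The alphabet is fixed except in the row for additive functions.

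\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Target function & Lower bound & Upper bound & Result\\
\hline\hline
arithmetic sum & $(\frac12-o(1))\log s$ & $2+\log s$ & Theorem~\ref{thm:sum}\\
histogram & $(\frac12-o(1))(q-1)\log s$ & $(q-1)\log(2s)$ & Theorem~\ref{thm:hist}\\
mod $p$ sum, $p\to\infty$, $p^2\log p=o(s)$ & $(1-o(1))\log p$ & $\log p$ & Theorem~\ref{thm:hist}\\
symmetric, $\max_I R_I\ge s^{\Omega(1)}$ & $\Omega(\log s)$ & $O(\log s)$ & Theorem~\ref{thm:sym}\\
worst additive function & $\lfloor\sqrt s\rfloor/8$ & $6\sqrt s$ & Corollary~\ref{cor:sqrt}\\
multiplexer ($q=2$) & $(\frac12-o(1))s/\log s$ & $s$ & Theorem~\ref{thm:mux}\\
\hline
\end{tabular}
\end{center}

The upper bounds in the first four rows come from the modular coding schemes of~\cite{AFKZ}. Our lower bounds show that no scheme has a guarantee of better order. Section~\ref{sec:concl} states what remains open, and two lemmas are proved in the Appendix.

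\section{An upper bound on the computing capacity}\label{sec:upper}

\begin{definition}
The \emph{shadow} of source $\sigma_i$ on a cut $C$ is the set $C_i$ of edges of $C$ whose tail is $\sigma_i$ or is reachable from $\sigma_i$.
\end{definition}

\begin{theorem}\label{thm:upper}
Let $\N$ be a network with target function $f$, let $C$ be a cut, and let $I\subseteq I_C$. Put $J=\{j\notin I: C_j\neq\emptyset\}$ and fix $c\in\A^J$. For $i\in I$, let $X_i$ be a random variable on a set $\A_i\subseteq\A$, and let $\phi_i$ map $\A_i$ into an abelian group $G$. Suppose that for all $a,b\in\prod_{i\in I}\A_i$,
\begin{equation}\label{eq:hyp}
\sum_{i\in I}\phi_i(a_i)\ne\sum_{i\in I}\phi_i(b_i)
\quad\Longrightarrow\quad
f(a,c,y)\ne f(b,c,y)\ \text{ for some } y\in\A^{[s]\setminus(I\cup J)} .
\end{equation}
Let $H_i(T)$ be the entropy of the sum of $T$ independent copies of $\phi_i(X_i)$. Then for every integer $T\ge1$,
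\[
\Ccod(\N,f)\cdot\sum_{i\in I}H_i(T)\ \le\ \sum_{i\in I}|C_i|+(T-1)|C| .
\]
\end{theorem}

Condition~\eqref{eq:hyp} is automatic when $f$ is additive with maps $\phi_i$.

\begin{proof}
Take a $(k,n)$ solution. For $j\in J$, set all $k$ messages of $\sigma_j$ to $c_j$. For $i\in I$, let the messages of $\sigma_i$ be $k$ copies of $X_i$, with all copies at all sources independent. Let $V_i\in G^k$ be the componentwise image of these messages under $\phi_i$, and let $V=\sum_{i\in I}V_i$. Let $Z$ be the tuple of vectors carried by $C$. The sources outside $I\cup J$ do not affect $Z$.

We first show that $Z$ determines $V$. Suppose two choices of the messages on $I$ give the same $Z$, but values of $V$ that differ in some component. Choose $y$ for that component by~\eqref{eq:hyp}, and use it in every component for the sources outside $I\cup J$. Let $Q$ be the set of nodes reachable from $\{\sigma_i:i\in I\}$ without using an edge of $C$. Then $\rho\notin Q$, and every edge leaving $Q$ is in $C$. By induction in topological order, each node outside $Q$ receives the same vectors under both choices. So $\rho$ gives the same output for two different values of $f$, a contradiction.

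Fix $i\in I$, let $Z_i$ be the part of $Z$ carried by $C\setminus C_i$, and let $Y_i=V-V_i$. Both $Y_i$ and $Z_i$ are functions of the messages of the other sources, so $V_i$ is independent of $(Y_i,Z_i)$. The sum of $T$ independent copies of $V_i$ has entropy $kH_i(T)$. Lemma~\ref{lem:KV} in the Appendix therefore gives
\begin{equation}\label{eq:KV}
kH_i(T)\le \Ent(V\mid Z_i)+(T-1)\,\Inf(V_i;V\mid Z_i).
\end{equation}
Since $Z$ determines both $V$ and $Z_i$,
\begin{align*}
\Ent(V\mid Z_i)&\le \Ent(Z\mid Z_i)\le n|C_i|,\\
\Inf(V_i;V\mid Z_i)&\le \Inf(V_i;V,Z_i)\le \Inf(V_i;Z).
\end{align*}
Since the $V_i$ are independent, $\sum_{i\in I}\Inf(V_i;Z)\le \Ent(Z)\le n|C|$. Summing~\eqref{eq:KV} over $i$ and dividing by $n$ completes the proof.
\end{proof}

The bound can be read as follows. A cut that is small compared with the number of sources reveals almost nothing about a typical source $\sigma_i$, although it determines the sum. The edges outside the shadow of $\sigma_i$ must then leave the sum of the other sources very uncertain, since otherwise subtraction would reveal information about $\sigma_i$. All of this uncertainty has to be resolved by the shadow. The shadow must therefore be able to carry a sum of many messages, whereas the min-cut charges it for only one.

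\section{Lower bounds on the computing capacity}\label{sec:lower}

For $U\subseteq[s]$, let $\kappa(U)$ be the least number of edges leaving a node set that contains $\{\sigma_i:i\in U\}$ and does not contain $\rho$. The function $\kappa$ is monotone. It is submodular, because the number of edges leaving a node set is submodular. Let $\lambda=\min_i\kappa(\{i\})$ be the size of a smallest cut.

We say that a task on blocks of $k$ messages has \emph{load} at most $L$ if it can be carried out with $(L+o(1))k$ symbols per edge as $k\to\infty$. Loads add when tasks are performed one after another. If computing $f$ has load at most $L$, then $\Ccod(\N,f)\ge1/L$. We use two known facts.

\begin{itemize}
\item[(R)] If $b_i\ge0$ and $\sum_{i\in U}b_i\le\kappa(U)$ for all $U$, then the sources can simultaneously route data to $\rho$ at rates $b_1,\dots,b_s$. This is the max-flow min-cut theorem, applied after adding a common super-source.
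\item[(S)] If the alphabet is a finite field, the computing capacity for the sum over that field is $\lambda$ \cite[Theorem~3.2]{AFKZ}, \cite{RD}.
\end{itemize}

We may apply (S) to a subset $B$ of the sources, treating the others as relays, and write blocks of field elements as words over $\A$. Thus, for any prime $p$, delivering one $\F_p$-sum per message of values held by the sources in $B$ has load at most $(\log p)/\min_{i\in B}\kappa(\{i\})$. Bertrand's postulate then gives the bounds of \cite[Theorems~3.6 and~3.7]{AFKZ}:
\begin{align}
\Ccod(\N,f)&\ge\frac{\lambda}{\log(2qs)} &&\text{for the arithmetic sum,}\label{eq:achsum}\\
\Ccod(\N,f)&\ge\frac{\lambda}{(q-1)\log(2s)} &&\text{for every symmetric $f$.}\label{eq:achsym}
\end{align}

The next lemma combines (S) with linear hashing, in the manner of K\"orner and Marton~\cite{KM}.

\begin{lemma}\label{lem:hash}
If $f$ is additive and $B\subseteq[s]$ is nonempty, then delivering $\sum_{i\in B}\phi_i(x_i)$ to $\rho$ has load at most $2r(B)/\min_{i\in B}\kappa(\{i\})$.
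\end{lemma}

\begin{proof}
A block of $k$ such sums lies in a fixed subset of $\F_p^{tk}$ of size $R_B^k$. Let $u=\lceil2k\log_pR_B\rceil$. A uniformly random linear map $\F_p^{tk}\to\F_p^u$ identifies two given distinct vectors with probability $p^{-u}\le R_B^{-2k}$. Hence some linear map is injective on the subset. Each source in $B$ applies this map to its own block of values $\phi_i(x_i)$, and the $u$ resulting sums are delivered using (S).
\end{proof}

\begin{theorem}\label{thm:additive}
If $\N$ is a network with $s$ sources and an additive target function $f$, then
\[
\Ccod(\N,f)\ge\frac{\mincut(\N,f)}{6\sqrt s}.
\]
\end{theorem}

\begin{proof}
We route as many sources as possible, and show that the rest have small partial sums. Let $\gamma=\mincut(\N,f)$ and $r_i=r(\{i\})$, and number the sources so that $r_1\le\dots\le r_s$. Since $r$ is monotone,
\begin{equation}\label{eq:kappa}
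\kappa(U)\ge\gamma\, r(U)\qquad\text{for all }U\subseteq[s].
\end{equation}
Let $\theta=\sqrt{8s}$ and write $b(U)=\sum_{i\in U}b_i$. Start from $b=0$. For $i=1,\dots,s$ in turn, increase $b_i$ as far as possible subject to $b_i\le\gamma r_i/\theta$ and $b(U)\le\kappa(U)$ for all $U$. Call $i$ \emph{blocked} if $b_i<\gamma r_i/\theta$. By (R), routing $\phi_i(x_i)$ from all unblocked sources has load at most $\theta/\gamma$.

Call $U$ \emph{tight} if $b(U)=\kappa(U)$. If $U$ and $U'$ are tight, then
\[
b(U\cup U')+b(U\cap U')=\kappa(U)+\kappa(U')\ge\kappa(U\cup U')+\kappa(U\cap U'),
\]
so $U\cup U'$ is tight. If $i$ is blocked, some set $U\ni i$ was tight at the end of step $i$. At that time $b_j=0$ for $j>i$. As $\kappa$ is monotone, $U\cap[i]$ was tight as well, and it remains so.

For $\ell\in\mathbb Z$, let $B_\ell$ be the set of blocked $i$ with $2^\ell\le r_i<2^{\ell+1}$. By the previous paragraph, $B_\ell$ is contained in a tight subset of $\{i:r_i<2^{\ell+1}\}$. Applying~\eqref{eq:kappa} to that subset gives
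\[
r(B_\ell)\le\frac1\theta\sum_{i:\ r_i<2^{\ell+1}}r_i .
\]
Consequently,
\begin{equation}\label{eq:dyadic}
\sum_\ell 2^{-\ell}r(B_\ell)\le\frac1\theta\sum_{i=1}^s r_i\sum_{\ell\ge\lfloor\log_2r_i\rfloor}2^{-\ell}\le\frac{4s}{\theta}.
\end{equation}
Each $i\in B_\ell$ has $\kappa(\{i\})\ge\gamma2^\ell$. By Lemma~\ref{lem:hash} and~\eqref{eq:dyadic}, delivering the partial sums of all nonempty $B_\ell$ has total load at most $8s/(\theta\gamma)$. The receiver adds these sums to the routed values and obtains $f$. The overall load is at most $(\theta+8s/\theta)/\gamma=2\sqrt{8s}/\gamma\le6\sqrt s/\gamma$.
\end{proof}

\section{On the tightness of the min-cut bound}\label{sec:tight}

All the lower bounds in this section come from one family of networks, with a single layer of relays. Each source reaches a fraction $\omega$ of the relays. We take $\omega$ small enough that small sets of sources have nearly disjoint shadows, which keeps the min-cut large. We take it large enough that the relays together reveal little about a typical source.

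\begin{lemma}\label{lem:network}
Let $1\le T\le m\le s$ be integers and let $d\ge1$. Suppose that $r(U)\le d$ for all $U\subseteq[m]$. Let $\phi$ map $\A_0\subseteq\A$ into an abelian group, and suppose that any two equivalent vectors in $\A_0^{[m]}$ have the same value of $\sum_{i=1}^m\phi(x_i)$. Let $X$ be a random variable on $\A_0$, and let $H(T)$ be the entropy of the sum of $T$ independent copies of $\phi(X)$. Then
\[
\Gamma(f)\ge\frac{H(T)}{\bigl(1+\sqrt{Td/m}\,\bigr)^2}.
\]
\end{lemma}

\begin{proof}
Choose a prime $P\ge m$ and an integer $1\le w\le P$, and put $\omega=w/P$ and $D=wP$. For each $(\alpha,\beta)\in\{0,\dots,P-1\}^2$, create a relay with one edge to $\rho$. For $i\le m$, join $\sigma_i$ to this relay by one edge if $(\alpha i+\beta)\bmod P<w$. Discard the relays that have no in-edge. For $i>m$, join $\sigma_i$ to $\rho$ by $sP^2$ parallel edges. Call this network $\N$.

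For distinct $i,j\le m$, the map $(\alpha,\beta)\mapsto(\alpha i+\beta,\alpha j+\beta)$ is a bijection modulo $P$. So each of the first $m$ sources is adjacent to $D$ relays, and any two of them share $w^2=\omega D$ relays.

Let $C$ be a cut with $I_C\subseteq[m]$, and let $u=|I_C|$. For each relay adjacent to a source in $I_C$, choose one two-edge path from such a source through that relay to $\rho$. These paths are edge-disjoint and all meet $C$. If relay $v$ is adjacent to $n_v$ sources in $I_C$, the Cauchy--Schwarz inequality gives
\[
|C|\ge|\{v:n_v>0\}|\ge\frac{(\sum_v n_v)^2}{\sum_v n_v^2}
=\frac{(uD)^2}{uD+u(u-1)\omega D}\ge\frac{uD}{1+\omega u}.
\]
The function $u/(1+\omega u)$ is increasing, so the right side is at least $D\min\{u,d\}/(1+\omega d)$. Also $r(I_C)\le\min\{u,d\}$. A cut that separates some $\sigma_i$ with $i>m$ has $|C|/r(I_C)\ge P^2\ge D$. Therefore
\begin{equation}\label{eq:mc}
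\mincut(\N,f)\ge\frac{D}{1+\omega d}.
\end{equation}

Now let $C$ consist of the out-edges of the relays, and apply Theorem~\ref{thm:upper} with $I=[m]$. Here $J=\emptyset$, so~\eqref{eq:hyp} holds by assumption. Each shadow $C_i$ with $i\in I$ has $D$ edges, and $|C|\le P^2=D/\omega$. Hence
\begin{equation}\label{eq:cap}
\Ccod(\N,f)\,H(T)\le D\Bigl(1+\frac{T}{\omega m}\Bigr).
\end{equation}
From~\eqref{eq:mc} and~\eqref{eq:cap},
\[
\Gamma(f)\ge\frac{H(T)}{(1+\omega d)\bigl(1+T/(\omega m)\bigr)} .
\]
The available values of $\omega$ are dense in $(0,1]$. Letting $\omega\to\sqrt{T/(dm)}$ gives the result.
\end{proof}

We will use the fact that a sum of $T$ independent uniform bits takes each value with probability at most $T^{-1/2}$. Its entropy is therefore at least $\frac12\log T$.

\begin{theorem}\label{thm:sum}
If $f$ is the arithmetic sum of $s$ messages from $\{0,\dots,q-1\}$, then
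\[
\bigl(\tfrac12-o(1)\bigr)\log s\le\Gamma(f)\le2+\log s,
\]
where $o(1)\to0$ as $s\to\infty$, uniformly in $q$. In particular, $\Gamma(f)=\Theta(1+\log_q s)$ with absolute implied constants.
\end{theorem}

\begin{proof}
We have $R_U=(q-1)|U|+1$, so $1\le r(U)\le1+\log s$ for nonempty $U$. Thus $\mincut(\N,f)\le\lambda$, and the upper bound follows from~\eqref{eq:achsum}.

For the lower bound, apply Lemma~\ref{lem:network} with $m=s$, $d=1+\log s$, $X$ uniform on $\A_0=\{0,1\}$, $\phi(x)=x\in\mathbb Z$, and $T=\lfloor s/(\log_2s)^2\rfloor$. Then $Td/m\le(1+\log_2s)/(\log_2s)^2\to0$, and $H(T)\ge\frac12\log T=(\frac12-o(1))\log s$. The last assertion follows because also $\Gamma(f)\ge1$.
\end{proof}

\begin{remark}
The networks used in \cite[Theorem~4.7]{AFKZ} cannot give this order. They have $M$ binary sources, each with a private edge to $\rho$ and with access to $L$ shared edges. Their min-cut is $\min_{1\le u\le M}(L+u)/\log_2(u+1)$. Using only the private edges or only the shared ones achieves rate $\max\{1,L/\log_2(M+1)\}$. Taking $u=\min\{L,M\}$ shows that their gap is $O(\log M/\log\log M)$ for every $L$.
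\end{remark}

The next theorem shows that the factor $q-1$ in~\eqref{eq:achsym} is needed. It also gives a case in which the leading constant is determined exactly.

\begin{theorem}\label{thm:hist}
Fix $q$ and let $s\to\infty$.
\begin{itemize}
\item[(i)] If $f$ is the histogram, then $(\frac12-o(1))(q-1)\log s\le\Gamma(f)\le(q-1)\log(2s)$.
\item[(ii)] If $f$ is the mod $p$ sum, where $p$ is prime, $p\to\infty$, and $p^2\log p=o(s)$, then $(1-o(1))\log p\le\Gamma(f)\le\log p$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $p\ge q$. In both cases $r(U)\ge1$ for nonempty $U$, so $\mincut(\N,f)\le\lambda$. The upper bounds follow from~\eqref{eq:achsym} and (S). For the lower bounds we use Lemma~\ref{lem:network} with $m=s$.

(i) Let $X$ be uniform on $\A$, and let $\phi(x)\in\mathbb Z^q$ be the indicator vector of $x$. Take $d=(q-1)\log(s+1)$ and $T=\lfloor s/(\log_2s)^2\rfloor$, so that $Td/m\to0$. By Stirling's formula, every probability of the uniform multinomial distribution is $O(T^{-(q-1)/2})$. Hence $H(T)\ge\frac{q-1}{2}\log T-O(1)$.

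(ii) Let $X$ be uniform on $\{0,1\}$ and let $\phi(x)=x\in\F_p$. Take $d=\log p$ and $T=p^2$, so that $Td/m\to0$. Consider the binomial probabilities at the points of one residue class modulo $p$. A largest one, at $a^*$ say, is at most $T^{-1/2}=1/p$. For any other point $a$ of the class, take the $p$ consecutive integers that start at $a$ and go toward $a^*$. By unimodality, each is at least as likely as $a$. These blocks are disjoint, so the other points have total probability at most $1/p$. Hence $H(T)\ge\log(p/2)$.
\end{proof}

The method also applies to functions that are not additive.

\begin{theorem}\label{thm:sym}
Fix $q$. If $f$ is symmetric and $R=\max_IR_I$, then
\[
\Bigl(\frac1{2(q-1)}-o(1)\Bigr)\log R\le\Gamma(f)\le(q-1)\log_2(2s),
\]
where $o(1)\to0$ as $R\to\infty$. In particular, $\Gamma(f)=\Theta(\log s)$ whenever $R\ge s^{c}$ for a fixed $c>0$.
\end{theorem}

\begin{proof}
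The upper bound follows from~\eqref{eq:achsym} and $\mincut(\N,f)\le\lambda/\log2$.

Let $m$ be the largest integer with $qm^{q-1}<R$. By Lemma~\ref{lem:pair} in the Appendix, $m<s$, and there are distinct symbols $a,b$ such that equivalent vectors in $\{a,b\}^{[m]}$ contain equally many $b$'s. Apply Lemma~\ref{lem:network} with $X$ uniform on $\{a,b\}$, $\phi(a)=0$, $\phi(b)=1$, $d=\log R$, and $T=\lfloor m/(\log_2m)^2\rfloor$. Since $\log R=(q-1)\log m+O(1)$, we have $Td/m\to0$ and $H(T)\ge(\frac12-o(1))\log m$.
\end{proof}

For example, binary majority has $R>s/2$, so its worst-case gap lies between $(\frac12-o(1))\log_2s$ and $\log_2(2s)$.

Over larger alphabets the gap becomes polynomial in $s$.

\begin{theorem}\label{thm:power}
Let $1\le d\le s$ be an integer, let $q>d^2$ be prime, and let $\A=\F_q$. If
\[
f(x)=\Bigl(\sum_{i=1}^sx_i,\ \sum_{i=1}^sx_i^2,\ \dots,\ \sum_{i=1}^sx_i^d\Bigr)\in\F_q^d,
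\]
then
\[
\tfrac18\min\{d,\lfloor s/d\rfloor\}\le\Gamma(f)\le\min\{d,\,2s/d\}.
\]
\end{theorem}

\begin{proof}
The function is additive with $\phi(x)=(x,x^2,\dots,x^d)$, and $1\le r(U)\le d$ for nonempty $U$. Let $X$ be uniform on $\F_q$, and let $T\le d$. Since $T<q$, Newton's identities show that the first $T$ power sums of $T$ field elements determine those elements up to order. Hence
\begin{equation}\label{eq:newton}
H(T)\ge T-\log T!\ge T(1-\log d)\ge T/2 .
\end{equation}
Lemma~\ref{lem:network} with $m=s$ and $T=\min\{d,\lfloor s/d\rfloor\}$ gives the lower bound, because $Td\le s$.

For the upper bound, let $\gamma=\mincut(\N,f)\le\lambda$. Using (S) once for each power sum gives $\Ccod(\N,f)\ge\gamma/d$. Also,~\eqref{eq:newton} and monotonicity give $r(U)\ge\frac12\min\{|U|,d\}\ge|U|d/(2s)$. By~\eqref{eq:kappa} and (R), all messages can be routed at rate $\gamma d/(2s)$.
\end{proof}

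Taking $d=\lfloor\sqrt s\rfloor$ and a prime $q$ with $d^2<q\le2d^2$, and using Theorem~\ref{thm:additive}, we obtain the following.

\begin{corollary}\label{cor:sqrt}
For every $s$, the supremum of $\Gamma(f)$ over all additive target functions of $s$ sources lies between $\lfloor\sqrt s\rfloor/8$ and $6\sqrt s$. The lower bound holds for a symmetric function over an alphabet of size at most $2s$.
\end{corollary}

By Remark~\ref{rem:later}, the bound of Theorem~\ref{thm:upper} can thus be smaller than the bound of~\cite{GYYL} by a factor $\Omega(\sqrt s)$, and by a factor $\Omega(\log s)$ for the binary arithmetic sum.

\section{Example networks}\label{sec:examples}

A logarithmic gap already occurs when each source has only two out-edges.

\begin{example}
Place $s=N^2$ binary sources in an $N\times N$ array. Each row and each column has a relay, which has one edge from each of its $N$ sources and one edge to $\rho$. Let $f$ be the arithmetic sum.

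Any $u$ sources meet at least $2\sqrt u$ rows and columns in total, so separating them takes at least $2\sqrt u\ge\log_2(u+1)$ edges. Hence $\mincut(\N,f)\ge1$. The $2N$ in-edges of $\rho$ form a cut on which every shadow has two edges. Theorem~\ref{thm:upper} gives
\[
\Ccod(\N,f)\cdot\tfrac12\log_2T\le2+2T/N ,
\]
and we take $T=\lfloor N/\log_2N\rfloor$. In the other direction, the relays can send row sums for half of the messages and column sums for the other half. Therefore
\[
\frac{2}{\log_2(N+1)}\le\Ccod(\N,f)\le\frac{4+o(1)}{\log_2N}.
\]
\end{example}

The second example shows that Theorem~\ref{thm:additive} fails without a hypothesis on $f$. Its converse is the counting argument used for addressing functions in~\cite{PRS,BGKL}. The \emph{multiplexer} has $t$ address bits and $2^t$ data bits, and returns the addressed data bit.

\begin{theorem}\label{thm:mux}
Every target function satisfies $\Gamma(f)\le s\log_2q$. For the multiplexer, with $q=2$ and $s=2^t+t$,
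\[
\Gamma(f)\ge\frac{2^t}{2t}=\bigl(\tfrac12-o(1)\bigr)\frac{s}{\log_2s}.
\]
\end{theorem}

\begin{proof}
By (R), $\Ccod(\N,f)\ge\lambda/s$, while $\mincut(\N,f)\le\lambda\log_2q$. This proves the first claim.

For the second, take relays $v_1,\dots,v_t$, each with one edge to $\rho$. Join every data source to every relay by $s$ parallel edges, and join the $j$th address source to $v_j$ in the same way. A cut with at least $s$ edges has $|C|\ge r(I_C)$. A smaller cut contains no complete bundle of parallel edges. Suppose it contains $u$ of the edges into $\rho$. If $u<t$, it separates exactly $u$ address sources, so $r(I_C)\le u$. If $u=t$, it separates all sources, so $r(I_C)=1$. Hence $\mincut(\N,f)\ge1$.

Given a $(k,n)$ solution, fix the data and run the code $2^t$ times, each time with one address repeated in all $k$ components. The output of $v_j$ depends on the run only through the $j$th address bit. So $2t$ vectors of $n$ bits determine the receiver's output in every run, and hence all $k2^t$ data bits. Thus $k/n\le2t/2^t$.
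\end{proof}

\section{Conclusions}\label{sec:concl}

The worst-case gap between the min-cut and the computing capacity is $\Theta(\log s)$ for the arithmetic sum over a fixed alphabet. It is $\Theta(\sqrt s)$ over all additive target functions. Both lower bounds come from comparing the size of a cut with the shadows of individual sources on it.

Three questions are not settled here. First, the leading constant for the arithmetic sum lies between $1/2$ and $1$. Our converse measures a sum of $T$ bits by its entropy, about $\frac12\log T$, whereas the coding scheme pays for its whole range. Second, Theorem~\ref{thm:sym} gives no growing lower bound for functions with bounded footprints, and we do not know whether the gap for the binary maximum is bounded. Third, Theorem~\ref{thm:mux} leaves a logarithmic factor open for unrestricted functions over a fixed alphabet.

\section{Appendix}

The first lemma is a conditional form of the Kaimanovich--Vershik inequality~\cite{KV,Mad}. We include its proof for completeness.

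\begin{lemma}\label{lem:KV}
Let $Y,W_1,\dots,W_T$ take finitely many values in an abelian group, and let $Z$ take finitely many values. Suppose that $W_1,\dots,W_T$ are independent and identically distributed, and are jointly independent of $(Y,Z)$. Then
\[
\Ent(W_1+\dots+W_T)\le\Ent(Y+W_1\mid Z)+(T-1)\,\Inf(W_1;Y+W_1\mid Z).
\]
\end{lemma}

\begin{proof}
Let $h_j=\Ent(Y+W_1+\dots+W_j\mid Z)$. For $2\le j\le T$,
\begin{align*}
h_j-h_{j-1}&=\Inf(W_j;\,Y+W_1+\dots+W_j\mid Z) &&[\text{independence}]\\
&\le\Inf(W_j;\,Y+W_j,W_1,\dots,W_{j-1}\mid Z) &&[\text{data processing}]\\
&=\Inf(W_j;\,Y+W_j\mid Z) &&[\text{independence}]\\
&=\Inf(W_1;\,Y+W_1\mid Z).
\end{align*}
Sum these inequalities over $j$, and note that $h_T\ge\Ent(Y+W_1+\dots+W_T\mid Y,Z)=\Ent(W_1+\dots+W_T)$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $f$ be symmetric, let $m\ge1$ be an integer, and suppose that $R_I>qm^{q-1}$ for some $I$. Then $m<s$, and there are distinct $a,b\in\A$ such that any two equivalent vectors in $\{a,b\}^{[m]}$ contain equally many $b$'s.
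\end{lemma}

\begin{proof}
Vectors with the same histogram are equivalent. Hence
\[
R_I\le\binom{s+q-1}{q-1}=\prod_{j=1}^{q-1}\frac{s+j}{j}\le\prod_{j=1}^{q-1}\frac{s(1+j)}{j}=qs^{q-1},
\]
and so $m<s$.

Identify $\A$ with $\{0,\dots,q-1\}$, and suppose that no pair has the stated property. Then for all $a<b$ there are equivalent $u,v\in\{a,b\}^{[m]}$ such that $u$ has more $b$'s than $v$. If both $a$ and $b$ occur at least $m$ times in $x\in\A^I$, then some $m$ entries of $x$ form a permutation of $u$. By symmetry of $f$, replacing these entries by $v$ gives a vector equivalent to $x$, and it lowers the sum of the entries.

Therefore, in a vector of least sum in its class, at most one symbol occurs $m$ or more times. The histogram of such a vector is specified by naming one symbol and giving the other $q-1$ counts, each less than $m$. So $R_I\le qm^{q-1}$, a contradiction.
\end{proof}

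\end{document}
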